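\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ot}{\otimes}\newcommand{\bt}{\boxtimes}\newcommand{\one}{\mathbf 1}
\newcommand{\bBrPic}{\mathbf{BrPic}}\newcommand{\bPic}{\mathbf{Pic}}
\newcommand{\bEq}{\mathbf{Eq}}
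\DeclareMathOperator{\BrPic}{BrPic}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inv}{Inv}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Vect}{Vec}\DeclareMathOperator{\TY}{TY}
\DeclareMathOperator{\id}{id}

\title[Brauer--Picard groups of near-group categories]{Brauer--Picard groups and graded extensions\\ of near-group categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grossman, Jordan and Snyder described the outer-automorphism part of the Brauer--Picard categorical $2$-group of a fusion category by a homotopy fiber sequence. They deduced that a $\ZZ/p$ near-group category has $\ZZ/2$-extensions, provided that $p$ is odd, the category is self-dual, and it has no outer automorphisms. We give a relative version of their sequence and prove that it computes the entire Brauer--Picard categorical $2$-group of every near-group category of type $G+|G|$. We show that such a category has no nontrivial automorphisms unless $|G|$ lies in an explicit set of density zero. We prove the extension theorem for every $G$ with none of the three hypotheses, and we construct an extension by the full Brauer--Picard group whenever $G$ is cyclic or of odd order. Unitarity is never assumed.
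\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$, and module categories are finite and semisimple. For a fusion category $\cC$, let $\bBrPic(\cC)$ be the categorical $2$-group of invertible bimodule categories and $\bEq(\cC)$ the categorical group of tensor autoequivalences. Their groups of components are $\BrPic(\cC)$ and $\Aut(\cC)$. Extensions of $\cC$ graded by a finite group $\Delta$ correspond to homomorphisms $\Delta\to\bBrPic(\cC)$ \cite{ENO}.

In this paper a \emph{near-group category of order $n$} is a fusion category whose simple objects are the elements of a group $G$ of order $n$ and one more object $X$, with
\[
X\ot X\cong\bigoplus_{g\in G}g\ \oplus\ nX .
\]
Then $X$ has Frobenius--Perron dimension $d_n=\frac12(n+\sqrt{n^2+4n})$, which is irrational. These categories were introduced by Izumi \cite{Iz01} and studied by Evans and Gannon \cite{EvG}. Radchenko and Wheeler \cite{RW} proved that they exist for every $G=\ZZ/r\times\ZZ/s$; see also \cite{HLLPR}.

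\subsection{Previous results}
The main theorem of Grossman, Jordan and Snyder \cite[Theorem 3.4]{GJS} is a homotopy fiber sequence
$\mathbf{Inv}(\cC)\to\bEq(\cC)\to\mathbf{Out}(\cC)$.
Here $\mathbf{Out}(\cC)\subset\bBrPic(\cC)$ consists of the bimodules $M_\phi$, obtained from $\cC$ by twisting the right action by an autoequivalence $\phi$. It gives an exact sequence
\begin{equation}\label{eq:GJS}
1\to\Hom(U(\cC),\CC^\times)\to\Inv(Z(\cC))\xrightarrow{\ \delta\ }\Inv(\cC)\to\Aut(\cC)\to\Out(\cC)\to1,
\end{equation}
where $U(\cC)$ is the universal grading group and $\Inv(Z(\cC))=\pi_1\bBrPic(\cC)$. The sequence says nothing about bimodules outside $\mathbf{Out}(\cC)$, so their application to near-groups is conditional.

\medskip
\noindent\textbf{Theorem} \cite[Theorem 4.9]{GJS}. \emph{Let $\cC$ be a near-group category of odd prime order $p$, and let $\cM$ be the category of $\CC[\ZZ/p]$-modules in $\cC$. Suppose that the dual of $\cC$ with respect to $\cM$ is equivalent to $\cC$, and that $\Out(\cC)=1$. Then there are exactly two $\ZZ/2$-extensions of $\cC$ by $\cM$.}
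\medskip

They verified the hypotheses only for $p=3$, recovering a result of Ostrik \cite{CMS} and Morrison--Penneys \cite{MP}. They expressed the hope that the other near-group categories also have $\ZZ/2$-extensions. The later results closest to ours are the following.
\begin{itemize}
\item In the unitary case, Izumi proved self-duality of the associated subfactors under a mild assumption, and described $\Aut(\cC)$ in terms of the solution of his polynomial equations that defines $\cC$ \cite[\S\S11, 13]{Iz17}.
\item Schopieray, Wang and Yu \cite{SWY} describe the pointed part of $Z(\cC)$ without unitarity, and show that it is a Deligne factor of $Z(\cC)$ exactly when $n$ is odd. Yu \cite{Yu} used the structure of the center to construct extensions of the related category of type $\ZZ/3+6$.
\item Brauer--Picard groups were computed for $n=2$ \cite{EM} and $n=3$ \cite[Remark 4.11]{GJS}. For unitary cyclic Haagerup--Izumi categories of Q-system type and odd order, module categories are classified in \cite{GSY}.
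\item The Asaeda--Haagerup categories have extensions by their full Brauer--Picard group \cite{GIS}.
\end{itemize}
To our knowledge, $\BrPic(\cC)$ was not known for any infinite family of near-group categories of this type.

\subsection{New results}
Let $\cC$ be any fusion category. Call a fusion subcategory $\cB\subset Z(\cC)$ \emph{admissible} if it is stable under $\Aut(\cC)$ and the forgetful functor $\cB\to\cC$ is fully faithful. Let $\bPic(\cB)$ be the categorical $2$-group of invertible $\cB$-module categories, with group of components $\Pic(\cB)$. Let $W(\cC,\cB)$ be the set of invertible $\cB$-submodule categories $\cK\subset\cC$ such that $Y\ot Y^*\in\cB$ for all $Y\in\cK$.

\begin{mainthm}\label{A}
For every admissible $\cB$ there is a homotopy fiber sequence with discrete fiber
\[
W(\cC,\cB)\longrightarrow\bPic(\cB)\rtimes\bEq(\cC)\xrightarrow{\ \Psi\ }\bBrPic(\cC),
\qquad \Psi(\cK,\phi)=(\cC\bt_\cB\cK)\bt_\cC M_\phi .
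\]
Hence there is an exact sequence
\begin{multline*}
1\to\Inv(\cB)\times\Hom(U(\cC),\CC^\times)\to\Inv(Z(\cC))\to W(\cC,\cB)\\
\to\Pic(\cB)\rtimes\Aut(\cC)\to\BrPic(\cC).
\end{multline*}
\end{mainthm}

For $\cB=\Vect$ we have $W(\cC,\cB)=\Inv(\cC)$ and recover \eqref{eq:GJS}. Theorem \ref{A} is formal. Our main point is that for near-group categories the enlarged sequence reaches all of $\bBrPic(\cC)$.

In Theorems \ref{B}--\ref{D}, $\cC$ is an arbitrary near-group category of order $n$, and $\cB$ is the pointed part of $Z(\cC)$. As we recall in Section \ref{s:structure}, $G$ is abelian, $\cB$ is admissible, and $\cB$ is $\Vect_G$ braided by a nondegenerate symmetric bicharacter $\chi$. Put $q(g)=\chi(g,g)$.

\begin{mainthm}\label{B}\leavevmode
\begin{enumerate}
\item $\Psi$ is an equivalence $\bPic(\cB)\rtimes\Aut(\cC)\simeq\bBrPic(\cC)$ of categorical $2$-groups.
\item Morita equivalent near-group categories are tensor equivalent.
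\item $\cC$ is the only fusion category in its Morita class if and only if $q(g)\ne1$ for all $g\neq0$. In that case its indecomposable module categories are in bijection with $\Pic(\cB)$. The condition holds whenever $n$ is squarefree.
\end{enumerate}
\end{mainthm}

The number $\varepsilon_n=1+d_n$ is a quadratic unit, with $\varepsilon_n+\varepsilon_n^{-1}=n+2$. Call $n$ \emph{exceptional} if $\varepsilon_n=\varepsilon_t^k$ for some integers $t\ge1$ and $k\ge2$. There are $O(\sqrt x)$ exceptional numbers below $x$. Those below $100$ are $5,12,16,21,32,45,50,60,77,96$.

\begin{mainthm}\label{C}
The group $\Aut(\cC)=\Out(\cC)$ acts faithfully on $G$. If $\phi\in\Aut(\cC)$ has $t$ fixed points in $G$, then $\varepsilon_n$ is a power of $\varepsilon_t$. In particular, $\Aut(\cC)=1$ unless $n$ is exceptional. If $n$ is squarefree, then $|\Aut(\cC)|\le2$, and $\Aut(\cC)=1$ unless $n+4$ is a square.
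\end{mainthm}

Let $\cM$ be the category of modules in $\cC$ over the group algebra $\CC[G]\in\cB$. It is a $\cC$-bimodule category, because this algebra lies in the center.

\begin{mainthm}\label{D}\leavevmode
\begin{enumerate}
\item $\cM$ is invertible, and there are exactly $2\,|G/2G|$ extensions of $\cC$ by $\ZZ/2$ with odd part $\cM$.
\item If the Sylow $2$-subgroup of $G$ is cyclic (possibly trivial), then $\cC$ has an extension by the whole group $\BrPic(\cC)$. Thus every homomorphism from a finite group to $\BrPic(\cC)$ is realized by an extension.
\end{enumerate}
\end{mainthm}

Part (1) removes all the hypotheses of \cite[Theorem 4.9]{GJS}. It covers groups of even order, for which the obstruction group used in \cite{GJS} need not vanish.

\begin{maincor}\label{E}
If $n$ is odd, then $\BrPic(\cC)\cong O(G,q)\times\Aut(\cC)$. If $G$ is cyclic and $n$ has $r$ distinct prime factors, then $\BrPic(\cC)\cong(\ZZ/2)^r\times\Aut(\cC)$. If $n=p$ is prime, then $\cC$ is self-dual, its only indecomposable module categories are $\cC$ and $\cM$, and for $p\ne5$ we have $\Out(\cC)=1$ and $\BrPic(\cC)=\ZZ/2$.
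\end{maincor}

To prove Theorem \ref{D}(2), we extend a vanishing theorem of Etingof and Galindo from elementary abelian groups to all metric groups of odd order, as they expected (Theorem \ref{odd}). Section \ref{s:HI} gives an application to Haagerup--Izumi categories.

\section{The relative fiber sequence}

Let $\cB$ be a braided fusion category and $\cK$ an indecomposable left $\cB$-module category. For $b\in\cB$, the functor $b\ot-$ on $\cK$ has two module structures, given by $c_{b,y}$ and by $c_{y,b}^{-1}$ for $y\in\cB$. They define functors $\alpha^+,\alpha^-\colon\cB\to\Fun_\cB(\cK,\cK)$. We regard $\cK$ as a bimodule with right action $\alpha^-$. It is invertible if and only if $\alpha^-$ is an equivalence \cite[Proposition 4.2]{ENO}.

Extensions are counted up to graded tensor equivalences that restrict to the identity on the trivial component. With this convention, $\Delta$-extensions of $\cC$ correspond to isomorphism classes of homomorphisms $\Delta\to\bBrPic(\cC)$. Likewise, homomorphisms $\Delta\to\bPic(\cB)$ correspond to \emph{central} $\Delta$-extensions of $\cB$. These are extensions $\cE\supset\cB$ with a braided lift $\cB\to Z(\cE)$ of the inclusion. See \cite[\S7]{ENO} and \cite[\S8]{DN21}.

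Now let $\cB\subset Z(\cC)$ be admissible, and put $\Ind(\cK)=\cC\bt_\cB\cK$. Right multiplication by $Y\in\cC$ on the first factor is $\cB$-balanced through the half-braidings $c_{b,Y}$, so $\Ind(\cK)$ is a $\cC$-bimodule category. This gives a homomorphism
\[
\Ind\colon\bPic(\cB)\to\bBrPic(\cC),
\]
namely base change to $Z(\cC)$ followed by the standard equivalence $\bPic(Z(\cC))\simeq\bBrPic(\cC)$. If $\cK=\cB_R$ is the category of right modules over an algebra $R\in\cB$, then $\Ind(\cK)=\cC_R$. In particular $\cK$ is a full subcategory of $\Ind(\cK)$, and $\cB$ acts on it from the right by $\alpha^-$.

The construction of $\Ind$ is natural in the pair $(\cC,\cB)$. It is therefore equivariant for $\bEq(\cC)$, which acts on $\bPic(\cB)$ by transport of structure and on $\bBrPic(\cC)$ by conjugation with the $M_\phi$. This defines the homomorphism $\Psi$.

\begin{proof}[Proof of Theorem \ref{A}]
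We adapt the argument of \cite[\S5.3]{GJS}. The homotopy fiber of $\Psi$ is the $2$-groupoid of triples $(\cK,\phi,f)$, where $f\colon\Psi(\cK,\phi)\to\cC$ is a bimodule equivalence. The bimodule $\Psi(\cK,\phi)$ is $\Ind(\cK)$ with its right action twisted by $\phi$.

Both $\Ind(\cK)$ and $\cC$ are invertible, so their right actions identify $\cC$ with their categories of left module endofunctors. Hence a left module equivalence $f\colon\Ind(\cK)\to\cC$ determines $\phi$, together with a bimodule structure on $f$, uniquely up to unique isomorphism. So the fiber is the $2$-groupoid of pairs $(\cK,f)$ with $f$ a left module equivalence.

A $\cC$-module functor $f\colon\cC\bt_\cB\cK\to\cC$ is the same thing as a $\cB$-module functor $j\colon\cK\to\cC$. We claim that $f$ is an equivalence exactly when $j$ is an equivalence onto a member of $W(\cC,\cB)$.

The internal endomorphisms of objects of $\cK=\cB_R\subset\cC_R$ lie in $\cB$, and those of $Y\in\cC$ are $Y\ot Y^*$. This proves one direction. Conversely, let $\cK\in W(\cC,\cB)$, let $Y\in\cK$ be simple, and put $R=Y\ot Y^*\in\cB$. Ostrik's theorem \cite[Theorem 7.10.1]{EGNO} gives compatible equivalences $\cB_R\simeq\cK$ and $\cC_R\simeq\cC$. This proves the claim.

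The $2$-groupoid of pairs $(\cK,j)$, with $j$ an equivalence onto a given subcategory, is contractible. So the fiber is the set $W(\cC,\cB)$. The exact sequence is the long exact sequence of homotopy groups, since $\pi_1\bPic(\cB)=\Inv(\cB)$ and $\pi_1\bEq(\cC)=\Hom(U(\cC),\CC^\times)$.
\end{proof}

\section{The structure of a near-group category}\label{s:structure}

From now on $\cC$ is a near-group category of order $n$, and $\cP\subset\cC$ is its pointed part. Much of this section is known: see \cite{Iz17} in the unitary case, and \cite[Appendix A]{Os} and \cite{SWY} in general. We give direct proofs of the precise statements we need.

\begin{lem}\label{orbits}
Let $\cN$ be an indecomposable left $\cC$-module category. Then $G$ has exactly two orbits on the simple objects of $\cN$. Thus $\cN=\cN_1\oplus\cN_2$ with $\cN_i$ indecomposable over $\cP$. If one orbit is free, then $\cN\simeq\cC\bt_\cP\cN_j$ for some $j$. The analogous statements hold for right module categories.
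\end{lem}

\begin{proof}
In the Grothendieck group, $X$ acts on the span of the orbit sums by a nonnegative integer matrix. This matrix is irreducible because $\cN$ is indecomposable. It is annihilated by $x^2-nx-n$, which is irreducible over $\QQ$, so its characteristic polynomial is a power of $x^2-nx-n$. By the Perron--Frobenius theorem the eigenvalue $d_n$ is simple. So the matrix has size $2$ and trace $n$.

Let $n_i$ be the size of the $i$th orbit, $y_i$ an object in it, and $k_i$ the multiplicity of $y_i$ in $X\ot y_i$. Since $gX=X=Xg$, the trace is $n_1k_1+n_2k_2$. If some $n_i$ equals $n$, it follows that $k_j=0$ for some $j$. Then the internal endomorphism algebra $R$ of $y_j$ lies in $\cP$, and $\cN\simeq\cC_R=\cC\bt_\cP\cP_R\simeq\cC\bt_\cP\cN_j$.
\end{proof}

We call $\cN_1,\cN_2$ the \emph{components} of $\cN$.

Assume $\cC$ is strict. Choose a nonzero $e\colon X\ot X\to\one$ and isomorphisms $l_g\colon g\ot X\to X$, with $l_\one=\id$. Define $\mu_{g,h}\colon g\ot h\to gh$ and $r_g\colon X\ot g\to X$ by
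\begin{equation}\label{eq:lr}
l_{gh}(\mu_{g,h}\ot1)=l_g(1\ot l_h),\qquad e(r_g\ot1)=e(1\ot l_g).
\end{equation}
Then $\mu$ is associative. It identifies $\cP$ with $\Vect_G$ and makes $\bigoplus_g g$ into an algebra, which is the algebra $\CC[G]$ of the introduction. Both sides of
\begin{equation}\label{eq:r}
r_{gh}(1\ot\mu_{g,h})=r_h(r_g\ot1)
\end{equation}
become $e(1\ot l_g(1\ot l_h))$ under the injective map $f\mapsto e(f\ot1)$, so \eqref{eq:r} holds. Define scalars $\chi(g,h)$ by
\begin{equation}\label{eq:chi}
l_g(1\ot r_h)=\chi(g,h)\,r_h(l_g\ot1).
\end{equation}
They do not depend on the choices. By \eqref{eq:lr} and \eqref{eq:r}, $\chi$ is multiplicative in each variable.

\begin{lem}
The group $G$ is abelian and $\chi$ is nondegenerate.
\end{lem}

\begin{proof}
The simple right $\CC[G]$-modules in $\cC$ are $\CC[G]$ itself and the modules $X\ot\pi$. Here $\pi$ is an irreducible representation of $G$, and $h$ acts by $r_h\ot\pi(h)$. By \eqref{eq:chi}, tensoring on the left with $g$ twists $\pi$ by the character $\chi(g,-)$. By Lemma \ref{orbits}, the $X\ot\pi$ form a single orbit. So every irreducible representation of $G$ has the form $\chi(g,-)$.
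\end{proof}

We now write $G$ additively. Let $V=\Hom(X\ot X,X)$, a space of dimension $n$. Put
\[
U_h=(1\ot l_h)(r_h\ot1)^{-1}\in\Aut(X\ot X),\qquad S_gv=l_g(1\ot v)(l_g\ot1)^{-1}\quad(v\in V).
\]
These do not depend on the choices, since $U_h$ is normalized by $eU_h=e$. The $S_g$ form a representation of $G$, and \eqref{eq:chi} gives
\[
S_g(vU_h)=\chi(g,h)^{-1}(S_gv)U_h .
\]
As $\chi$ is nondegenerate, every character of $G$ occurs in $V$, and hence occurs exactly once. This proves the next lemma.

\begin{lem}\label{heis}
The space $V$ is irreducible under the operators $S_g$ and $v\mapsto vU_h$. The $S$-invariant vectors form a line $\CC v_0$, and the vectors $v_0U_h$ $(h\in G)$ form a basis of $V$.
\end{lem}

\begin{prop}\label{rigid}
A tensor autoequivalence of $\cC$ that acts trivially on $G$ is isomorphic to the identity. The same holds for a Tambara--Yamagami category.
\end{prop}

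\begin{proof}
We may assume that the underlying functor is the identity. The tensor structure is then a natural automorphism $J_{Y,Z}$ of $Y\ot Z$ such that
\[
(J_{Y,Z}\ot1)J_{Y\ot Z,Z'}=(1\ot J_{Z,Z'})J_{Y,Z\ot Z'} .
\]
Call this equation $(Y,Z,Z')$. We may replace $J_{Y,Z}$ by $(u_Y\ot u_Z)J_{Y,Z}u_{Y\ot Z}^{-1}$ for any natural automorphism $u$ of the identity functor. We must reach $J=1$.

Choose the $u_g$ so that $J_{g,X}=1$. Equation $(g,h,X)$ gives $J_{g,h}=1$. Put $T=J_{X,X}$. Equations $(g,X,X)$ and $(X,g,X)$ read
\[
T(l_g\ot1)=(l_g\ot1)(1\ot T),\qquad J_{X,g}\,U_gT=TU_g .
\]
On the summand $\one$ of $X\ot X$, both $T$ and $U_g$ are scalars. Hence $J_{X,g}=1$.

The map $v\mapsto vT$ now commutes with the operators of Lemma \ref{heis}, so it is a scalar. The first equation also shows that $T$ acts by one common scalar on all invertible summands. Thus $T=xP+y(1-P)$, where $P$ is the projection onto the sum of the invertible summands. Taking $u_X=s$ replaces $(x,y)$ by $(s^2x,sy)$. For a Tambara--Yamagami category $P=1$, and we finish by making $x=1$. For $\cC$ we make $y=1$.

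Now $J_{X\ot X,X}$ and $J_{X,X\ot X}$ are the identity on the $X$-isotypic part of $X^{\ot3}$. The projections $P\ot1$ and $1\ot P$ vanish on the other isotypic parts. So equation $(X,X,X)$ gives $(x-1)(P\ot1-1\ot P)=0$.

Choose $i\colon\one\to X\ot X$ with $ei=1$. The map $f\mapsto(1\ot1\ot e)(f\ot1)(1\ot1\ot i)$ sends $P\ot1$ to $P$, and sends $1\ot P$ to a scalar. Since $P$ is not a scalar, $P\ot1\ne1\ot P$. Hence $x=1$.
\end{proof}

\begin{prop}\label{structure}\leavevmode
\begin{enumerate}
\item $\bEq(\cC)$ is the discrete group $\Aut(\cC)=\Out(\cC)$, which acts faithfully on $G$. The forgetful functor $\cB\to\cP$ is an equivalence, so $\cB$ is admissible.
\item $\cC$ has a unique pivotal structure. It is spherical, with $\dim g=1$ and $\dim X\in\QQ(d_n)$.
\item $\chi$ is symmetric, and the braiding of $\cB\simeq\Vect_G$ is given by $\chi$.
\item There is a function $a\colon G\to\CC^\times$ with
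\begin{equation}\label{eq:a}
a(g+h)=a(g)a(h)\chi(g,h)^{-1},\qquad a(g)^2=\chi(g,g)^{-1},
\end{equation}
such that $a$ and $\chi$ are invariant under $\Aut(\cC)$.
\item The action of $\Aut(\cC)$ on $\cB\simeq\Vect_G$ is isomorphic to the strict action that permutes degrees.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Every simple object occurs in $X\ot X^*$, so $U(\cC)=1$. Conjugation by $g$ is trivial by Proposition \ref{rigid}. Now \eqref{eq:GJS} shows that $\delta$ is bijective and that $\Aut(\cC)=\Out(\cC)$.

(2) The double dual functor is trivial by Proposition \ref{rigid}. So a pivotal structure exists, and it is unique because $U(\cC)=1$. The dimension is a ring homomorphism with $\dim X\ne0$. Hence $\dim g=1$, and $\dim X$ is a root of $x^2-nx-n$. Dual simple objects have equal dimensions, so the structure is spherical.

(3) Let $c_{g,-}$ be the unique half-braiding of $g$. Define scalars $a(g)$ and $\beta(g,h)$ by
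\[
r_g\,c_{g,X}=a(g)\,l_g,\qquad \mu_{h,g}\,c_{g,h}=\beta(g,h)\,\mu_{g,h}.
\]
Naturality of $c_{g,-}$ with respect to $l_h$ and $r_h$ says that
\begin{align*}
(l_h\ot1)(1\ot c_{g,X})(c_{g,h}\ot1)&=c_{g,X}(1\ot l_h),\\
(r_h\ot1)(1\ot c_{g,h})(c_{g,X}\ot1)&=c_{g,X}(1\ot r_h).
\end{align*}
Compose with $r_g$ and use \eqref{eq:lr}--\eqref{eq:chi}. The first identity becomes $\chi(h,g)^{-1}\beta(g,h)a(g)=a(g)$. The second becomes $\beta(g,h)a(g)=a(g)\chi(g,h)$. So $\chi(h,g)=\beta(g,h)=\chi(g,h)$.

(4) The function $a$ just defined does not depend on any choices, so it is invariant, as is $\chi$. By (1), $\mu_{g,h}$ is a morphism in $Z(\cC)$. Therefore
\[
a(g+h)\,l_g(1\ot l_h)=r_h(r_gc_{g,X}\ot1)(1\ot c_{h,X})=a(g)a(h)\chi(g,h)^{-1}\,l_g(1\ot l_h).
\]
For the second identity in \eqref{eq:a}, let $\rho\colon\Hom(Y\ot Z,\one)\to\Hom(Z\ot Y,\one)$ be the pivotal rotation, which moves the first tensor factor to the end. Then $\rho(e)=\nu e$ with $\nu^2=1$. Put
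\[
x_1=e(l_g\ot1),\qquad x_2=e(1\ot r_g),\qquad x_3=e(r_g\ot1)=e(1\ot l_g).
\]
By naturality $\rho(x_2)=\nu x_3$ and $\rho(x_3)=\nu x_1$. A full rotation is the identity, so $\rho(x_1)=x_2$. Write $x_1=\mu_{g,-g}(1\ot f)$ with $f\colon X\ot X\to-g$. By (2), the pivotal structure on $\cP=\Vect_G$ is the standard one, so $x_2=\mu_{-g,g}(f\ot1)$. Hence $x_2\,c_{g,X\ot X}=\chi(g,-g)x_1$. On the other hand,
\[
x_2\,c_{g,X\ot X}=a(g)\,x_3\,(c_{g,X}\ot1)=a(g)^2x_1 .
\]

(5) Let $\phi$ be an autoequivalence, and write $\phi\cdot g$ for its action on $G$. Choose an isomorphism $u\colon\phi(X)\to X$. Define $w_g\colon\phi(g)\to\phi\cdot g$ by $l_{\phi\cdot g}(w_g\ot u)=u\,\phi(l_g)$, suppressing the tensor structure of $\phi$. By \eqref{eq:lr}, the $w_g$ form a monoidal isomorphism from $\phi|_\cP$ to the permutation functor. They do not depend on $u$, so they are compatible with composition of autoequivalences.
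\end{proof}

\section{Module categories and the proof of Theorem \ref{B}}

We identify $\cB$ with $\cP$. The indecomposable $\cB$-module categories are the categories $\cK(H,\psi)=\cB_R$. Here $R$ is the group algebra of a subgroup $H\le G$, twisted by a class $\psi\in H^2(H,\CC^\times)$. The next lemma is standard; compare \cite{DN13}.

\begin{lem}\label{pic}
For $\cK=\cK(H,\psi)$ the following are equivalent: $\cK$ is invertible; $\alpha^+$ is an equivalence; the bicharacter $b(g,h)=\chi(g,h)\psi(h,g)/\psi(g,h)$ on $H$ is nondegenerate.
\end{lem}

\begin{proof}
The category $\Fun_\cB(\cK,\cK)$ has Frobenius--Perron dimension $n$. So $\alpha^\pm$ is an equivalence if and only if $\alpha^\pm(g)\not\cong\id$ for all $g\ne0$.

An isomorphism $\alpha^\pm(g)\cong\id$ is determined by its value on $R$. That value is left multiplication by a nonzero element $z_g\in R$ of degree $g$, so $g\in H$. For $\alpha^+$, naturality means that $z_gz_h=\chi(g,h)z_hz_g$ for all $h\in H$, that is, $b(g,-)=1$. For $\alpha^-$ it means that $z_gz_h=\chi(h,g)^{-1}z_hz_g$, that is, $b(-,g)=1$. The left and right kernels of $b$ have the same order, and the lemma follows.
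\end{proof}

We record some consequences.
\begin{enumerate}
\item[(P1)] $\cK(G,1)$ is invertible. Hence so is $\cM=\Ind\cK(G,1)$.
\item[(P2)] All $\cK(H,\psi)$ are invertible if and only if $q(g)\ne1$ for all $g\ne0$. Indeed $b(h,h)=q(h)$, and if $q(g)=1$ then $b$ is trivial for $H=\langle g\rangle$.
\item[(P3)] $\Pic(\cB)$ is the product of the Picard groups of the Sylow factors of $\cB$, since pairs $(H,\psi)$ decompose by primes. A nontrivial cyclic Sylow subgroup contributes $\ZZ/2$, since $\chi$ is degenerate on each of its proper nontrivial subgroups.
\end{enumerate}
Also, if $n$ is odd then $\cB$ is nondegenerate, and $\Pic(\cB)=O(G,q)$ by \cite[Theorem 5.2]{ENO}.

The key step is to apply Lemma \ref{orbits} a second time, to a category of functors.

\begin{prop}\label{components}
Let $\cC'$ be a near-group category and $\cN$ an invertible $\cC$-$\cC'$-bimodule category. Then both components of the left $\cC$-module $\cN$ are invertible $\cB$-module categories.
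\end{prop}

\begin{proof}
The bimodule $\cN$ determines an equivalence $\Phi\colon Z(\cC)\to Z(\cC')$ such that $Y\ot-$ and $-\ot\Phi(Y)$ are isomorphic bimodule endofunctors of $\cN$ \cite[\S5.1]{ENO}. By Proposition \ref{structure}(1), $\Phi$ restricts to an isomorphism from $G$ onto $G'=\Inv(\cC')$. So $\cN_1$ and $\cN_2$ are stable under the right action of $G'$, and $\Phi(g)$ acts on $\cN_i$ by the $\cP$-module functor $\alpha^+(g)$.

The left $\cC$-module category $\cC\bt_\cP\cN_i$ is indecomposable, being the category of modules over a connected algebra. Since $\cN$ is a Morita equivalence,
\[
\Fun_\cC(\cC\bt_\cP\cN_i,\cN)\simeq\Fun_\cP(\cN_i,\cN_1)\oplus\Fun_\cP(\cN_i,\cN_2)
\]
is an indecomposable right $\cC'$-module category \cite[\S7.12]{EGNO}. By Lemma \ref{orbits} it has exactly two $G'$-orbits of simple objects. Both summands are nonzero and $G'$-stable, so each is a single orbit.

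In particular, every simple object of $\Fun_\cP(\cN_i,\cN_i)$ lies in the orbit of the identity functor, and so has the form $\alpha^+(g)$. These objects are invertible, and the category has dimension $n$. So there are $n$ of them, and $\alpha^+$ is an equivalence. Now apply Lemma \ref{pic}.
\end{proof}

\begin{prop}\label{induced}
Let $\cN$ be an indecomposable left $\cC$-module category. Suppose that either
\begin{enumerate}
\item[(a)] $\cN$ underlies an invertible $\cC$-$\cC'$-bimodule with $\cC'$ a near-group category, or
\item[(b)] $q(g)\ne1$ for all $g\ne0$.
\end{enumerate}
Then $\cN\simeq\Ind(\cK)$ as a left module category, for some $\cK\in\Pic(\cB)$.
\end{prop}

\begin{proof}
By Proposition \ref{components} or (P2), the component $\cN_1$ is invertible. Consider the indecomposable left $\cC$-module category
\[
\cN'=\Ind(\cN_1)^{-1}\bt_\cC\cN\simeq\Fun_\cC(\Ind(\cN_1),\cN)\simeq\Fun_\cP(\cN_1,\cN).
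\]
An element $g\in G$ acts on it by precomposition with $\alpha^-(g)$. Since $\cN_1$ is invertible, the orbit of the inclusion $\cN_1\to\cN$ is free. By Lemma \ref{orbits}, $\cN'\simeq\cC\bt_\cP\cN'_j$ for a component $\cN'_j$.

The module $\cN'$ again satisfies (a) or (b), so $\cN_j'$ is invertible. Hence
\[
\cN\simeq\Ind(\cN_1)\bt_\cC\Ind(\cN_j')\simeq\Ind(\cN_1\bt_\cB\cN_j').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) Since $X\ot X^*\notin\cP$, the set $W(\cC,\cB)$ has one element. By Theorem \ref{A}, $\Psi$ is injective on $\pi_0$ and bijective on $\pi_1$ and $\pi_2$. By Proposition \ref{induced}, every invertible $\cC$-bimodule agrees with some $\Ind(\cK)$ as a left module. It therefore has the form $\Ind(\cK)\bt_\cC M_\phi$ \cite[\S4.3]{ENO}. So $\Psi$ is also surjective on $\pi_0$.

(2) A Morita equivalence from $\cC$ to a near-group category $\cC'$ is some $\Ind(\cK)$ as a left module. Since $\Ind(\cK)$ is an invertible $\cC$-bimodule, the dual of $\cC$ with respect to it is $\cC$. Hence $\cC'\simeq\cC$.

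(3) Suppose $q(g)\ne1$ for all $g\ne0$. By Proposition \ref{induced}, every indecomposable module category is some $\Ind(\cK)$, so its dual is $\cC$. By (1), $\cK$ is unique.

Otherwise, (P2) gives an indecomposable $\cK$ that is not invertible. It is a component of $\cC\bt_\cP\cK$. By Proposition \ref{components}, the dual of $\cC$ with respect to this module category is not equivalent to $\cC$.

Finally, if $n$ is squarefree then every subgroup $\langle g\rangle$ is an orthogonal direct summand of $G$. So $q(g)=1$ forces $g=0$.
\end{proof}

\section{Automorphisms}

Let $\cE$ be a fusion category and $\xi\colon K(\cE)\to\CC$ a character of its Grothendieck ring. The \emph{formal codegree} of $\xi$ is $f_\xi=\sum_Y\xi(Y)\xi(Y^*)$, summed over simple objects. Ostrik proved that if $\cE$ is spherical, then $\dim(\cE)/f_\xi$ is the dimension of a simple object of $Z(\cE)$ \cite[Theorem 2.13]{Os}. In particular, $f_\xi$ lies in the field generated by the dimensions of objects of $\cE$.

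\begin{proof}[Proof of Theorem \ref{C}]
The first assertion is Proposition \ref{structure}(1). Let $\phi\in\Aut(\cC)$ have order $\ell$, and put $t=|G^\phi|$. Since $\bEq(\cC)$ is discrete, $\Gamma=\langle\phi\rangle$ acts on $\cC$. The action preserves the pivotal structure, by uniqueness. So the equivariantization $\cE=\cC^\Gamma$ is spherical, and its dimensions lie in $\QQ(d_n)$.

\emph{Step 1: a quotient of the Grothendieck ring.}
Let $\zeta\in\operatorname{Rep}(\Gamma)\subset\cE$ be a faithful one-dimensional representation. It is central in $K(\cE)$. Put
\[
R=(K(\cE)\ot\CC)/(\zeta-\zeta(\phi)).
\]
Duality, extended antilinearly, descends to an anti-involution $*$ of $R$.

Consider a $\Gamma$-orbit of simple objects of $\cC$ whose stabilizer has order $s$. Since $\Gamma$ is cyclic, there are $s$ simple objects of $\cE$ over it, and $\zeta$ permutes them cyclically. If $s<\ell$ they vanish in $R$, because $\zeta(\phi)^s\ne1$. So $R$ has a basis consisting of one lift $\tilde Y$ of each $\phi$-fixed simple object $Y$.

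Fix $\tilde X$. For $g\in G^\phi$, let $\tilde g$ be the unique lift with $\tilde g\ot\tilde X\cong\tilde X$. These lifts form a group. In $R$ we have $\tilde X^*=\omega\tilde X$ for a root of unity $\omega$, so $x=\omega^{1/2}\tilde X$ satisfies $x^*=x$. We have $\tilde gx=x$ for all $g\in G^\phi$, and applying $*$ gives $x\tilde g=x$. By Frobenius reciprocity,
\begin{equation}\label{eq:twisted}
x^2=\tilde X\tilde X^*=\sum_{g\in G^\phi}\tilde g+\sigma x
\end{equation}
for some $\sigma\in\CC$. Applying $*$ shows that $\sigma$ is real.

\emph{Step 2: $\sigma=\pm t$.}
The equivariant structure of $\tilde X$ makes $\Gamma$ act on $V=\Hom(X\ot X,X)$. The $X$-isotypic part of $\tilde X\ot\tilde X$ is $V^*\ot\tilde X$, so $|\sigma|=|\operatorname{tr}(\phi|_V)|$.

The operators $S_g$ and $U_h$ do not depend on any choices, so $\phi$ carries them to $S_{\phi\cdot g}$ and $U_{\phi\cdot h}$. By Lemma \ref{heis}, $\phi(v_0)=\lambda v_0$ for a root of unity $\lambda$, and then $\phi(v_0U_h)=\lambda\,v_0U_{\phi\cdot h}$. So the trace is $\lambda t$, and $\sigma=\pm t$. Replacing $x$ by $-x$ if necessary, we may assume $\sigma=t$.

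\emph{Step 3: $d_t\in\QQ(d_n)$.}
By \eqref{eq:twisted}, the assignment $\tilde g\mapsto1$, $x\mapsto d_t$ is a character of $R$, and hence of $K(\cE)$. Each fixed simple object has $\ell$ lifts, so the formal codegree is
\[
\ell\,(t+d_t^2)=\ell\,t\,(2+d_t).
\]
By Ostrik's theorem, $d_t\in\QQ(d_n)$.

\emph{Step 4: units.}
The positive units of norm $1$ in $\QQ(d_n)$ form an infinite cyclic group, with generator $u>1$. Write $\varepsilon_t=u^i$ and $\varepsilon_n=u^j$. We have $(\varepsilon_m-1)^2=m\,\varepsilon_m$ for every $m$, and $t$ divides $n$. So $u^i-1$ divides $u^j-1$ in the ring of integers. It therefore divides $u^r-1$, where $r$ is the remainder of $j$ modulo $i$.

The absolute value of the norm of $u^s-1$ is $u^s+u^{-s}-2$, which is positive and strictly increasing for $s>0$. Hence $r=0$, and $\varepsilon_n=\varepsilon_t^k$ for some $k\geq 1$. If $\phi\ne1$, then $t<n$, so $k\ge2$ and $n$ is exceptional.

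\emph{Step 5: squarefree $n$.}
Put $\eta=\varepsilon_t$, so that $n=(\eta^{k/2}-\eta^{-k/2})^2$. Then
\[
n=\begin{cases}
t\,(\eta^{s}+\eta^{s-1}+\dots+\eta^{-s})^2&\text{if }k=2s+1,\\
t(t+4)\,(\eta^{s-1}+\eta^{s-3}+\dots+\eta^{1-s})^2&\text{if }k=2s.
\end{cases}
\]
The sums in parentheses are integers, and they exceed $1$ when $k\ge3$. So if $n$ is squarefree and $\phi\ne1$, then $k=2$ and $n+4=(t+2)^2$. This determines $t$. Since $\phi$ preserves $\chi$, it acts by $\pm1$ on each Sylow subgroup, so $t$ determines $\phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
By Theorem \ref{B}, $\BrPic(\cC)=\Pic(\cB)\rtimes\Aut(\cC)$. If $n$ is odd, $\Aut(\cC)$ acts on $\Pic(\cB)=O(G,q)$ by conjugation through a homomorphism $\Aut(\cC)\to O(G,q)$. Such a semidirect product is isomorphic to the direct product. If $G$ is cyclic, the action is trivial and (P3) applies. For prime $p$, use Theorems \ref{B}(3) and \ref{C}, noting that $p=t(t+4)$ forces $p=5$.
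\end{proof}

\section{Extensions}

\begin{proof}[Proof of Theorem \ref{D}(1)]
Invertibility is (P1). By Theorem \ref{B}, $\Ind$ identifies $\bPic(\cB)$ with a union of components of $\bBrPic(\cC)$. So the extensions in question correspond bijectively to central $\ZZ/2$-extensions of $\cB$ with odd part $\cK(G,1)$.

This module category has one simple object $m$. By \cite{TY}, an extension with this odd part is a category $\TY(G,\chi',\tau)$, where $\chi'$ is a nondegenerate symmetric bicharacter and $\tau=\pm n^{-1/2}$. Its nontrivial associators are
\[
\alpha_{g,m,h}=\chi'(g,h),\qquad \alpha_{m,g,m}=\bigoplus_h\chi'(g,h)\id_h,\qquad \alpha_{m,m,m}=\bigl(\tau\chi'(g,h)^{-1}\bigr)_{g,h}.
\]
In this presentation the identification of the even part with $\Vect_G$ is the given one, because both identifications trivialize the cocycle of the left module $\cK(G,1)$.

The central structures are found as in \cite[\S4]{GNN}. The half-braiding of $g$ must be $\chi(g,h)$ on $h$, and it is some scalar $\theta(g)$ on $m$. The hexagons for $h\ot m$ and $m\ot h$ say that $\chi'=\chi$. The hexagon for $m\ot m$ says that $\chi(g,h-g)=\theta(g)^2\chi(g,h)$. Compatibility with tensor products in $\cB$ says that $\theta(g+h)=\theta(g)\theta(h)\chi(g,h)^{-1}$.

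So the central extensions are given by the pairs $(\tau,\theta)$ in which $\theta$ solves \eqref{eq:a}. There is a solution by Proposition \ref{structure}(4), and the solutions form a torsor over $\Hom(G,\{\pm1\})$.

Distinct pairs give inequivalent central extensions. Indeed, $\tau$ is an invariant of the tensor category \cite{TY}. An autoequivalence that is trivial on $G$ is trivial by Proposition \ref{rigid}, so it preserves $\theta$. The total is $2\,|G/2G|$.
\end{proof}

For part (2) we need a result about pointed categories. A \emph{metric group} $(A,Q)$ is a finite abelian group with a nondegenerate quadratic form. If $|A|$ is odd, there is a unique symmetric bicharacter $\beta$ with $\beta(x,x)=Q(x)$. Let $\cB(A)$ be $\Vect_A$ with braiding $\beta$. The group $O(A,Q)$ acts strictly on $\cB(A)$.

An action of a finite group $O$ on $A$ by isometries gives a class in $H^4(O,\CC^\times)$. This class vanishes exactly when the strict action on $\cB(A)$ comes from a faithfully graded braided $O$-crossed extension of $\cB(A)$ \cite[\S\S7--8]{ENO}. Etingof and Galindo proved that it vanishes when $A$ is an elementary abelian $p$-group with $p$ odd \cite[Theorem 6.2]{EG}. They expected the same for every $A$ of odd order.

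\begin{thm}\label{odd}
For every metric group $(A,Q)$ of odd order, the strict action of $O=O(A,Q)$ on $\cB(A)$ comes from a faithfully graded braided $O$-crossed extension.
\end{thm}

\begin{proof}
Consider metric groups $A'$ of odd order with an isometric action of $O$ in which the central element $-1\in O$ acts by $-1$. A central element acts trivially on cohomology, so $H^*(O,A')=0$. Thus $O\to\Pic(\cB(A'))$ has a unique lift to the $1$-truncation of $\bPic(\cB(A'))$, up to isomorphism, namely the strict action. Let $o(A')\in H^4(O,\CC^\times)$ be its obstruction class. We use two properties.

First, $o(A'\oplus A'')=o(A')+o(A'')$. Indeed, the Deligne product is a homomorphism
\[
\bPic(\cB(A'))\times\bPic(\cB(A''))\to\bPic(\cB(A'\oplus A''))
\]
that induces multiplication on $\pi_2=\CC^\times$, and obstruction classes are natural.

Second, $o(A')=0$ if $A'$ has an $O$-stable Lagrangian subgroup $L$. Indeed, the bicharacter is trivial on $L\times L$, so $\CC[L]$ is a Lagrangian algebra in $\cB(A')$ that is strictly preserved by $O$. Then $O$ acts on the fusion category $\cQ$ of $\CC[L]$-modules, and the free module functor gives an equivariant braided equivalence $\cB(A')\simeq Z(\cQ)$. The composite
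\[
O\to\bEq(\cQ)\to\bBrPic(\cQ)\simeq\bPic(\cB(A'))
\]
lifts $O\to\Pic(\cB(A'))$. So the obstruction vanishes.

Now let $I\subset A$ be a maximal $O$-stable isotropic subgroup, and give $A_0=I^\perp/I$ the form induced by $Q^{-1}$. Then $A_0$ has no nonzero $O$-stable isotropic subgroup. If a Sylow subgroup $S$ of $A_0$ had exponent $p^k$ with $k\ge2$, then $p^{k-1}S$ would be such a subgroup. So the Sylow subgroups of $A_0$ are elementary abelian. By \cite{EG} and additivity, $o(A_0)=0$.

Finally, $\{(x,x+I):x\in I^\perp\}$ is an $O$-stable Lagrangian subgroup of $A\oplus A_0$. Hence $o(A)=o(A\oplus A_0)-o(A_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(2)]
Put $\Gamma=\Aut(\cC)$. Write $G=G_2\oplus A$, with $G_2$ a cyclic $2$-group and $|A|$ odd. Then $\cB=\cB_2\bt\cB(A)$. By Proposition \ref{structure}(5), $\Gamma$ acts strictly on each factor.

If $G_2=0$, let $\cE_2=\Vect$. Otherwise let $\cE_2=\TY(G_2,\chi,\tau)$, with either sign of $\tau$ and the central structure $\theta=a|_{G_2}$. Since $\Gamma$ preserves $\chi$ and $a$, it acts strictly on this central extension of $\cB_2$.

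Let $\cE_A$ be the crossed extension of $\cB(A)$ from Theorem \ref{odd}. Its crossed braiding makes it a central extension. The group $\Gamma$ acts on it through $\Gamma\to O(A,q)$, and this action preserves the central structure.

By (P3), $\cE=\cE_2\bt\cE_A$ is a central extension of $\cB$ by $\Pic(\cB)$, whose component $\cE_\kappa$ has class $\kappa$. The action of $\Gamma$ on $\cE$ extends the action on $\cB$. So the classifying homomorphism $\kappa\mapsto\cE_\kappa$ is $\Gamma$-equivariant, and we obtain a homomorphism
\[
\Pic(\cB)\rtimes\Gamma\longrightarrow\bPic(\cB)\rtimes\Gamma\xrightarrow{\ \Psi\ }\bBrPic(\cC).
\]
By Theorem \ref{B} it is bijective on $\pi_0$. The corresponding extension, $(\cC\bt_\cB\cE)\rtimes\Gamma$, is graded by all of $\BrPic(\cC)$. Precomposition realizes any homomorphism $\Delta\to\BrPic(\cC)$.
\end{proof}

When the Sylow $2$-subgroup is not cyclic, Theorem \ref{B} still reduces the extension problem to the pointed category $\cB$ with its action of $\Aut(\cC)$. We do not know whether the full group is always unobstructed in that case.

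\section{An application to Haagerup--Izumi categories}\label{s:HI}

Let $A$ be an abelian group of odd order $N$. An untwisted Haagerup--Izumi category $\cH$ has pointed part $\Vect_A$ and further simple objects $g\rho$ for $g\in A$. Its fusion rules are $g\rho=\rho g^{-1}$ and $\rho^2=\one+\sum_g g\rho$. Grossman and Snyder showed that the Haagerup category, where $N=3$, has trivial Brauer--Picard group \cite{GS}.

\begin{cor}
If $N^2$ is not exceptional, then $\BrPic(\cH)=1$. This holds whenever $D=\frac12(N+\sqrt{N^2+4})$ is the fundamental unit of $\QQ(D)$.
\end{cor}

\begin{proof}
We use a construction from \cite[\S12]{Iz17} and \cite[\S6]{GSY}. Let $\cC$ be the center of $\cH$ relative to $\Vect_A$, that is, the equivariantization of $\cH$ under conjugation by $A$. Conjugation is simply transitive on the objects $g\rho$. So $\cC$ consists of $Z(\Vect_A)$ and one more simple object, of Frobenius--Perron dimension $ND$. Since $(ND)^2=N^2+N^2\cdot ND$, it is a near-group category of order $N^2$.

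The relative center is Morita equivalent to $\cH\bt\Vect_A^{\mathrm{op}}$. Hence $Z(\cC)$ is the product of $Z(\cH)$ and a pointed category of rank $N^2$, which must be $\cB$. Therefore $O(G,q)\times\BrPic(\cH)$ embeds in the group of braided autoequivalences of $Z(\cC)$, which is $\BrPic(\cC)$. By Theorem \ref{C} and Corollary \ref{E}, this group has order $|O(G,q)|$. So $\BrPic(\cH)=1$.

For the last assertion, $\varepsilon_{N^2}=D^2$ and $D$ has norm $-1$. If $D$ is fundamental, then $D^2$ generates the positive units of norm $1$, so $N^2$ is not exceptional.
\end{proof}

\end{document}
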